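\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ho}{{\rm H}}
\newcommand{\alt}{{\rm Alt}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\enp}{\hfill$\Box$\medskip}

\title{Multiple Point Sets and\\ the Codimension of Tight Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact metric space of dimension $d$, with total Betti number $b<\infty$ over a field $\F$. A continuous map $f:X\to\R^N$ is {\it tight} if the cohomology of $X$ surjects onto that of $f^{-1}(h)$ for every closed halfspace $h$. It is shown that if $f$ is tight and $f(X)$ lies in no hyperplane, then
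$$N\leq b(d+1)-1~.$$
This is best possible for all $b$ and $d$. In particular, the codimension of a tight embedding of a closed manifold is bounded in terms of its topology, whether or not the embedding is smooth or polyhedral.

For $\F=\Q$ and a closed orientable manifold with no odd cohomology, the bound is improved to $N\leq \frac12 b(d+2)-1$. Equality holds for the standard embeddings of the complex and quaternionic projective spaces.
\end{abstract}

\section{Introduction}

Let $X$ be a compact metric space of finite covering dimension, and let $\ho^*(X)$ be its \v{C}ech cohomology over a fixed field $\F$. The {\it total Betti number} $b(X)=\dim\ho^*(X)$ is assumed to be finite. A continuous map $f:X\to\R^N$, $N\geq1$, is {\it tight} if the restriction
$$\ho^*(X)\to\ho^*(f^{-1}(h))$$
is onto for every closed halfspace $h$. Dually, $f^{-1}(h)\subset X$ induces an injection in \v{C}ech homology. The map is {\it substantial} if $f(X)$ is not contained in an affine hyperplane.

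Tightness is Kuiper's extension of convexity to spaces with nontrivial homology. For smooth immersions it means that the total absolute curvature attains the Chern--Lashof lower bound $b(X)$. We refer to \cite{Ku80,Kuh95,BK97} for background. One of the first results of the subject restricts the ambient dimension (see \cite{Ku70}).

\begin{theorem}[Kuiper]
\label{kuiper}
If a closed $d$-manifold has a smooth tight substantial immersion into $\R^N$, then $N\leq d(d+3)/2$.
\end{theorem}

The proof uses the second fundamental form, and the statement fails without smoothness. Banchoff \cite{B65} constructed tight substantial polyhedral surfaces in $\R^N$ for every $N\geq 3$. The genus of these surfaces grows with $N$. This leaves the problem of bounding $N$ by the topology of $X$, which recurs throughout \cite{Ku80,Kuh95,BK97}.

Several cases are known. For polyhedral surfaces, Banchoff \cite{B74} proved the Heawood type bound $N\leq\frac12(5+\sqrt{49-24\chi})$. K\"uhnel \cite{Kuh95} studied its analogue for $(k-1)$-connected polyhedral $2k$-manifolds. Bounds for tight triangulations of certain odd dimensional manifolds are given in \cite{Sp16,BDS17}. For topological embeddings, Kuiper and Pohl \cite{KP77} showed that $N\leq5$ for the real projective plane, and Kuiper \cite{Ku80} obtained $N\leq\frac32d+2$ for manifolds with $b(X)=3$. To our knowledge no general bound has been available, even for topological surfaces of higher genus or for polyhedral $3$-manifolds. We solve the problem for all tight maps.

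\begin{theorem}
\label{main}
Let $d=\dim X$ and $b=b(X)$. If $f:X\to\R^N$ is tight and substantial, then
\begin{equation}
\label{general}
N\leq b(d+1)-1~.
\end{equation}
If in addition $X$ is a closed $\F$-orientable manifold, then
\begin{equation}
\label{manifold}
N\leq (b-1)(d+1)~.
\end{equation}
\end{theorem}

\noindent{\bf Example:} Partition the vertices of a simplex in $\R^{b(d+1)-1}$ into $b$ sets of size $d+1$, and let $X$ be the union of the $b$ faces that they span. A halfspace meets each of these faces in a convex set, so the inclusion of $X$ is tight. It is also substantial, $\dim X=d$ and $b(X)=b$. Thus (\ref{general}) cannot be improved for any $b$ and $d$.

\medskip
Every manifold is orientable over $\F_2$, the customary field in this subject. For a closed surface, (\ref{manifold}) then reads $N\leq 9-3\chi$. This is weaker than Banchoff's bound, but it applies to all continuous tight maps. For manifolds with only even cohomology we can do better.

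\begin{theorem}
\label{even}
Let $\F=\Q$, and let $X$ be a closed orientable $d$-manifold with $\ho^j(X)=0$ for all odd $j$. If $f:X\to\R^N$ is tight and substantial, then
\begin{equation}
\label{sharp}
N\leq \tfrac12\, b(X)(d+2)-1~.
\end{equation}
\end{theorem}

\noindent{\bf Example:} Let $\mathbb{K}$ be $\mathbb{C}$ or $\mathbb{H}$, and let $m=\dim_\R\mathbb{K}$. The standard embedding of $\mathbb{K}P^n$ sends a line to its orthogonal projector. It is tight and substantial in the affine space of Hermitian matrices of trace $1$ (see \cite{Ku70}). Here $d=mn$, $b=n+1$ and $N=n+mn(n+1)/2$, so (\ref{sharp}) is an equality. Hence no continuous tight map of $\mathbb{K}P^n$ spans more dimensions than the standard one.

\medskip
Our approach comes from the projection theorem of Kalai and Meshulam \cite{KM08}. They showed that a simplicial projection with at most $r$ points in each fiber takes a complex of Leray number $L$ to one of Leray number at most $r(L+1)-1$. Their argument passes to the multiple point sets of the projection. The homological dimension of the $k$-fold point set is at most $k$ times the original bound, while its alternating homology vanishes for $k>r$, as in the spectral sequence of Goryunov and Mond \cite{GM93}. The method was extended to simplicial posets in \cite{CGG14}.

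We apply this idea to the projection from the space of pairs $(h,x)$ with $f(x)\in h$ to the space of halfspaces. The fibers are now infinite, but tightness bounds their total Betti numbers, and this bound takes over the role of $r$. For Theorem \ref{even} we use the alternating cohomology of a multiple point set directly. For Theorem \ref{main}, where odd classes and positive characteristic are allowed, we replace alternation by a covering argument modelled on Schwarz's theory of the genus of a fibration \cite{Sch66}.

Section \ref{s:fam} introduces tight families of subspaces. In Section \ref{s:join} we study their fiber joins and deduce Theorem \ref{main}. Theorem \ref{even} is proved in Section \ref{s:alt}.

\section{Tight Families}
\label{s:fam}

All spaces below are locally compact, metrizable and finite dimensional, so \v{C}ech cohomology agrees with sheaf cohomology. We work in the bounded derived category of sheaves of $\F$-vector spaces, and denote the constant sheaf on $B$ by $\F_B$. For a complex $\ca$ on $B$ and a locally closed $A\subset B$, let $\ca_A$ be the restriction of $\ca$ to $A$, extended by zero.

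We use the following standard facts from \cite[Chapter II]{KS}.
\begin{itemize}
\item If $U\subset B$ is open and $Z=B-U$, there is a distinguished triangle $\ca_U\to\ca\to\ca_Z$.
\item For a map $p:Y\to B$, the stalk of $R^qp_!\F_Y$ at $\xi$ is $\ho^q_c(p^{-1}(\xi))$. If $p$ is proper then $Rp_!=Rp_*$.
\item The functor $Rp_!$ satisfies the projection formula, and the K\"unneth formula for fiber products over $B$.
\end{itemize}
We also use that $\ho^q(P,P')=0$ for a compact pair with $q>\dim P$, and the product and finite sum theorems for covering dimension \cite{En78}.

Let $B$ be compact, let $E\subset B\times X$ be closed, and let $\pi:E\to B$ be the projection. Write $X_\xi\subset X$ for the fiber over $\xi$. We call $E$ a {\it tight family of rank at most $r$} if for every $\xi\in B$ the restriction $\ho^*(X)\to\ho^*(X_\xi)$ is onto and $1\leq b(X_\xi)\leq r$. Let
$$B_j=\{\xi\in B: b(X_\xi)=j\}~,$$
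and let $\eta:\F_B\to R\pi_*\F_E$ be the natural morphism, which induces $\pi^*$ on cohomology.

\begin{proposition}
\label{strata}
Let $E$ be a tight family. Then for every $j$, the set $B_1\cup\cdots\cup B_j$ is open in $B$, and the restriction of $\eta$ to $B_j$ has a left inverse.
\end{proposition}

\noindent{\bf Proof:} Regard $\ho^*(X)$ as a complex with zero differential. Choosing cocycle representatives, with $1$ represented by $1$, we identify the direct image of $\F_{B\times X}$ on $B$ with $\ho^*(X)\otimes\F_B$. Restriction to $E$ then gives a morphism
$$\rho:\ho^*(X)\otimes\F_B\to R\pi_*\F_E~,$$
and $\eta$ is the restriction of $\rho$ to the summand $1\otimes\F_B$. On the stalks at $\xi$, $\rho$ induces the surjection $\ho^*(X)\to\ho^*(X_\xi)$. Denote its kernel by $K_\xi$.

A section of a sheaf whose germ at $\xi$ is zero vanishes near $\xi$. As $K_\xi$ is finite dimensional, it follows that $K_\xi\subset K_{\xi'}$ for all $\xi'$ close to $\xi$. Since $b(X_\xi)=b(X)-\dim K_\xi$, this proves the first claim. It also shows that $K_\xi$ is locally constant on $B_j$.

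Thus $B_j$ is a disjoint union of relatively open sets, on each of which $K_\xi$ is a fixed graded subspace $K$. It suffices to find a left inverse on one such set $A$. The fibers are nonempty, so $1\notin K$. Choose a graded complement $C$ of $K$ that contains $1$. Over $A$, the restriction of $\rho$ to $C\otimes\F_A$ is an isomorphism on all stalks, and hence an isomorphism. It identifies $\eta$ with the inclusion of the direct summand $1\otimes\F_A$.
\enp

For manifolds, proper fibers have smaller rank.

\begin{lemma}
\label{proper}
Let $X$ be a closed $\F$-orientable $d$-manifold, and let $A\neq X$ be a closed subset such that $\ho^*(X)\to\ho^*(A)$ is onto. Then $b(A)\leq b(X)-1$.
\end{lemma}

\noindent{\bf Proof:} Let $O\subset X-A$ be an open $d$-ball. By orientability, the map $\ho^d_c(O)\to\ho^d(X)$ is nonzero. Its image restricts to zero on $A$.
\enp

\section{Cohomology of the Fiber Join}
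\label{s:join}

Let $CX=(X\times[0,1])/(X\times\{0\})$ be the cone over $X$. We write its points as $(x,t)$, and identify $X$ with the base $t=1$. The $r$-fold join of $X$ can be realized as
$$P_r=\{((x_1,t_1),\ldots,(x_r,t_r))\in(CX)^r:\max_i t_i=1\}~.$$
It is a union of $r$ closed copies of $X\times(CX)^{r-1}$. Hence, with $d=\dim X$,
\begin{equation}
\label{dimension}
\dim P_r\leq r(d+1)-1~.
\end{equation}
For a tight family $E\subset B\times X$, define the {\it fiber join} $J_r\subset B\times P_r$ by the condition that $x_i\in X_\xi$ whenever $t_i>0$. Let $q:J_r\to B$ be the projection. Theorem \ref{main} will follow from

\begin{proposition}
\label{join}
Let $E$ be a tight family of rank at most $r$. Then for any closed $B'\subset B$, the map
$$q^*:\ho^*(B,B')\to\ho^*(J_r,q^{-1}(B'))$$
is injective.
\end{proposition}

We need a sheaf theoretic form of the Lusternik--Schnirelmann product argument.

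\begin{lemma}
\label{product}
Let $U\subset W$ be open and let $Z=W-U$. Suppose that $\varphi:\ca\to\F_W$ restricts to zero on $U$, and that $\psi:\ca'\to\F_W$ restricts to zero on $Z$. Then $\varphi\otimes\psi=0$.
\end{lemma}

\noindent{\bf Proof:} The composition $\ca_U\to\ca\to\F_W$ is adjoint to $\varphi|_U$, so it is zero. Therefore $\varphi$ factors through $\ca_Z$. Likewise, the composition $\ca'\to\F_W\to(\F_W)_Z$ is adjoint to $\psi|_Z$, so $\psi$ factors through $(\F_W)_U$. It follows that $\varphi\otimes\psi$ factors through $\ca_Z\otimes(\F_W)_U$. This complex is zero, since $Z\cap U=\emptyset$.
\enp

\noindent{\bf Proof of Proposition \ref{join}:} Let $\hat E\subset B\times CX$ be the image of $E\times[0,1]$, and let $\hat\pi:\hat E\to B$ be the projection. The space $\hat E$ is compact, and the fibers of $\hat\pi$ are the cones $CX_\xi$. Hence $R\hat\pi_*\F_{\hat E}\cong\F_B$. Let $O=\hat E-E$ be the open part where $t<1$, and put $\ci=R\hat\pi_*(\F_{\hat E})_O$. The decomposition $\hat E=O\cup E$ gives a distinguished triangle
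$$\ci\overset{\iota}{\longrightarrow}\F_B\overset{\eta}{\longrightarrow}R\pi_*\F_E~.$$
In particular $\eta\circ\iota=0$. By Proposition \ref{strata}, $\iota$ therefore restricts to zero on each $B_j$.

We claim that $\iota^{\otimes j}$ restricts to zero on $W_j=B_1\cup\cdots\cup B_j$. This has just been shown for $j=1$. For $j>1$ it follows by induction from Lemma \ref{product}, applied with $W=W_j$, $U=W_{j-1}$, $Z=B_j$, $\varphi=\iota^{\otimes(j-1)}$ and $\psi=\iota$. As $W_r=B$, we obtain
\begin{equation}
\label{nil}
\iota^{\otimes r}=0~.
\end{equation}

Now let $\hat E^r$ and $O^r$ be the $r$-fold fiber products of $\hat E$ and $O$ over $B$. Then $J_r=\hat E^r-O^r$. By the K\"unneth formula, the direct image on $B$ of the morphism $(\F_{\hat E^r})_{O^r}\to\F_{\hat E^r}$ is $\iota^{\otimes r}$. We thus have a distinguished triangle
$$\ci^{\otimes r}\overset{\iota^{\otimes r}}{\longrightarrow}\F_B\longrightarrow Rq_*\F_{J_r}~,$$
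whose second arrow is the natural morphism. By (\ref{nil}) this arrow has a left inverse. Apply the functor $\ca\mapsto\ho^*(B;\ca_{B-B'})$. Since $q$ is proper, the resulting injection is the map $q^*$ of the statement.
\enp

\noindent{\bf Proof of Theorem \ref{main}:} Since $f$ is substantial, $\conv f(X)$ has nonempty interior. After a translation and a dilation we may assume that it contains the closed unit ball $D\subset\R^N$. Let $S=\partial D$, and for $\xi\in D$ let
$$X_\xi=\{x\in X:\langle\xi,f(x)\rangle\geq|\xi|^2\}~.$$
These sets are the fibers of a closed set $E\subset D\times X$. Each $X_\xi$ is nonempty, because $\xi\in\conv f(X)$. Moreover $X_0=X$, and every other $X_\xi$ is the preimage of a closed halfspace. So $E$ is a tight family of rank at most $b$.

For $r\geq1$ define $g:P_r\to\R^N$ by
$$g((x_1,t_1),\ldots,(x_r,t_r))=\frac{\sum_i t_if(x_i)}{\sum_i t_i}~.$$
Let $\Omega=\{z\in\R^N:|z|\geq1\}$, and let $p:J_r\to P_r$ be the projection. If $(\xi,y)\in J_r$ and $\xi\in S$, then $\langle\xi,g(y)\rangle\geq1$. The segment from $\xi$ to $g(y)$ then lies in the halfspace $\langle\xi,\cdot\rangle\geq1$, and hence in $\Omega$. Consequently $q$ and $g\circ p$ are homotopic as maps of pairs
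$$(J_r,q^{-1}(S))\to(\R^N,\Omega)~.$$

Take $r=b$. By Proposition \ref{join}, the composition
$$\F\cong\ho^N(\R^N,\Omega)\cong\ho^N(D,S)\overset{q^*}{\longrightarrow}\ho^N(J_b,q^{-1}(S))$$
is nonzero. It equals $p^*g^*$, and so
\begin{equation}
\label{essential}
\ho^N(P_b,g^{-1}(\Omega))\neq0~.
\end{equation}
Thus $N\leq\dim P_b$, and (\ref{general}) follows from (\ref{dimension}).

Suppose next that $X$ is a closed $\F$-orientable manifold. For $\xi\in S$ we have $X_\xi\neq X$, because $0\in\conv f(X)$. By Lemma \ref{proper}, the part of $E$ over $S$ is a tight family of rank at most $b-1$. Take $r=b-1$, and apply Proposition \ref{join} with $B=S$ and $B'=\emptyset$. The map
$$\ho^{N-1}(\Omega)\cong\ho^{N-1}(S)\overset{q^*}{\longrightarrow}\ho^{N-1}(q^{-1}(S))$$
is nonzero, and by the homotopy above it factors through $\ho^{N-1}(g^{-1}(\Omega))$. Hence $N-1\leq\dim P_{b-1}\leq(b-1)(d+1)-1$, which is (\ref{manifold}).
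\enp

\noindent{\bf Remark:} The proof also gives a Carath\'eodory type theorem: {\it if $f$ is tight, then every point of $\conv f(X)$ is a convex combination of at most $b(X)$ points of $f(X)$.} Indeed, we may pass to the affine hull of $f(X)$ and assume that $f$ is substantial. By (\ref{essential}), $g(P_b)$ meets $D$. Any ball contained in $\conv f(X)$ can serve as $D$, so the compact set $g(P_b)$ is dense in $\conv f(X)$, and therefore equal to it. For other topological conditions that lower the Carath\'eodory number, see B\'ar\'any and Karasev \cite{BK12}.

\section{The Alternating Multiple Point Set}
\label{s:alt}

Let $f:X\to\R^N$ be continuous. For $u$ in the unit sphere $S\subset\R^N$, we now write $X_u=\{x\in X:\langle u,f(x)\rangle\geq0\}$. The $m$-fold {\it multiple point set} of the projection $\{(u,x):x\in X_u\}\to S$ is
$$M_m=\{(u,x_1,\ldots,x_m)\in S\times X^m: x_1,\ldots,x_m\in X_u\}~.$$
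The next result does not require tightness. Its proof is an elementary instance of the way in which the Fourier--Sato transform exchanges tensor products and convolutions (see \cite[Chapter III]{KS}).

\begin{proposition}
\label{injective}
The projection $M_m\to X^m$ induces an injection $\ho^k(X^m)\to\ho^k(M_m)$ whenever $k+m-1<N$.
\end{proposition}

\noindent{\bf Proof:} Let $\Delta=\{t\in\R^m: t_i>0,~\sum_i t_i=1\}$ be the open $(m-1)$-simplex, and let $Y=X^m\times\Delta$. Put $g(x,t)=\sum_i t_if(x_i)$ and
$$T=\{(u,x,t)\in S\times Y:\langle u,g(x,t)\rangle\geq0\}~.$$

The projection $p:T\to Y$ is proper. Its fiber over $y$ is a closed hemisphere if $g(y)\neq0$, and is $S$ if $g(y)=0$. The reduced cohomology of each fiber is therefore concentrated in degree $N-1$. So the cone of $\F_Y\to Rp_*\F_T$ is a single sheaf $\mathcal{G}$, placed in degree $N-1$, and there is an exact sequence
$$\ho^{i-N}_c(Y;\mathcal{G})\to\ho^i_c(Y)\overset{p^*}{\longrightarrow}\ho^i_c(T)~.$$
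Thus $p^*$ is injective for $i<N$.

The set $M_m\times\Delta$ is closed in $T$. Let $T'$ be its complement, and consider the projection $T'\to S\times X^m$. Fix $(u,x)$ and let $a_i=\langle u,f(x_i)\rangle$. If all $a_i\geq0$, then the fiber over $(u,x)$ is empty. Otherwise some $a_i$ is negative, and the fiber is
$$\{t\in\Delta:\textstyle\sum_i t_ia_i\geq0\}~.$$
This set is empty if no $a_i$ is positive. If some $a_i$ is positive, then the hyperplane $\sum_it_ia_i=0$ cuts $\Delta$, and the set is homeomorphic to a closed halfspace in $\R^{m-1}$. In all cases the fiber has zero cohomology with compact supports. Hence $\ho^*_c(T')=0$, and restriction gives $\ho^*_c(T)\cong\ho^*_c(M_m\times\Delta)$.

It follows that $\ho^i_c(X^m\times\Delta)\to\ho^i_c(M_m\times\Delta)$ is injective for $i<N$. By the K\"unneth formula, for $i=k+m-1$ this is the map $\ho^k(X^m)\to\ho^k(M_m)$.
\enp

For a rational representation $V$ of the symmetric group $\mathfrak{S}_m$, let $\alt\,V$ be the subspace on which $\mathfrak{S}_m$ acts by the sign character. The functor $\alt$ is exact. The group $\mathfrak{S}_m$ acts on $X^m$ and on $M_m$ by permuting the points $x_i$, and the projection $M_m\to X^m$ is equivariant.

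\medskip
\noindent{\bf Proof of Theorem \ref{even}:} Let $b=b(X)$. After a translation we may assume that $0$ is an interior point of $\conv f(X)$. Then $X_u\neq X$ for all $u\in S$. By tightness and Lemma \ref{proper}, $\ho^*(X_u)$ is concentrated in even degrees and has dimension less than $b$.

By the K\"unneth formula, $\ho^*(X_u^b)\cong\ho^*(X_u)^{\otimes b}$. As all degrees are even, $\mathfrak{S}_b$ permutes the tensor factors without signs. Therefore
$$\alt\,\ho^*(X_u^b)\cong{\textstyle\bigwedge^b}\,\ho^*(X_u)=0~.$$
The projection $\pi:M_b\to S$ is proper and $\mathfrak{S}_b$-invariant, with fibers $X_u^b$. Hence the sheaves $\alt\,R^j\pi_*\Q$ all vanish. Applying $\alt$ to the Leray spectral sequence of $\pi$, we obtain
\begin{equation}
\label{vanish}
\alt\,\ho^*(M_b)=0~.
\end{equation}

On the other hand, let $\alpha_1,\ldots,\alpha_b$ be a homogeneous basis of $\ho^*(X)$, and let
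$$\theta=\sum_{\sigma\in\mathfrak{S}_b}\sign(\sigma)\,\alpha_{\sigma(1)}\times\cdots\times\alpha_{\sigma(b)}~.$$
This is a nonzero element of $\alt\,\ho^k(X^b)$, where by Poincar\'e duality
$$k=\sum_{j=0}^d j\dim\ho^j(X)=\frac{bd}{2}~.$$
The pullback of $\theta$ to $M_b$ is alternating, so it is zero by (\ref{vanish}). Proposition \ref{injective} now yields
$$N\leq k+b-1=\tfrac12\,b(d+2)-1~.$$
\enp

\noindent{\bf Remark:} Over $\F_2$, the Veronese embeddings of the real projective spaces also satisfy $N=\frac12b(d+2)-1$. They show that the bound (\ref{manifold}) cannot be lowered by a factor of $2$. We do not know whether (\ref{sharp}) holds for all closed $\F$-orientable manifolds over all fields.

\end{document}
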